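\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\AW}{\mathcal{A}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\lie}{\mathfrak{l}}

\title{Systolic quasicrystalline extensions of convex cocompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

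\begin{document}

\begin{abstract}
For every $d\geq3$, we determine which torsion-free convex cocompact groups of isometries of hyperbolic $d$-space occur among the symmetries of a quasicrystal, that is, of an invariant random Delone set of finite local complexity. They are exactly the groups with algebraic traces. In particular every such group, over any number field, lies in a discrete invariant random subgroup, and this extension can be taken to be systolic. As applications, we prove the analogue of Brooks' density theorem for all torsion-free convex cocompact groups in all dimensions, find the exact set of complex systoles of quasicrystals, realize every real number field as a trace field, and embed every closed hyperbolic manifold of dimension at least three as a totally geodesic hypersurface in the quotient manifold of a quasicrystal.
\end{abstract}

\maketitle

\section{Introduction}

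Which discrete subgroups $G$ of $L:=\Isom^+(\HH^d)$ are contained in a lattice? Brooks \cite{Brooks} showed that, for $d=3$, geometrically finite groups have this property after a small deformation. In arbitrary dimension, Huang and Zevenbergen \cite{HZ} proved that a classical Schottky group defined over an admissible quadratic form lies in a lattice, and that this lattice can be chosen to have no new short geodesics. On the other hand, by Calabi--Weil rigidity \cite{Weil}, a subgroup of a cocompact lattice has algebraic traces once $d\geq3$. One would like to know whether this is the only obstruction. Admissibility is a far stronger requirement than algebraicity: it asks that the field be totally real and that all non-trivial Galois conjugates of $G$ be bounded.

We prove that algebraicity is the only obstruction if cocompact lattices are replaced by the following aperiodic analogue.

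\begin{definition*}
A \textbf{quasicrystal} is a random pair $(\Gamma,Y)$, where $\Gamma\leq L$ is a discrete subgroup and $Y\subseteq L$ satisfies $\Gamma Y=Y$, such that
\begin{enumerate}
\item the law of $(\Gamma,Y)$ is invariant under $(\Gamma,Y)\mapsto(g\Gamma g^{-1},gY)$ for all $g\in L$,
\item there is a compact set $B\subseteq L$ with $YB=L$ almost surely,
\item there is a closed discrete set $\Delta\subseteq L$ with $Y^{-1}Y\subseteq\Delta$ almost surely.
\end{enumerate}
It is a \textbf{quasicrystalline extension of $G$} if $\Gamma$ almost surely contains a conjugate of $G$. The extension is \textbf{$D$-systolic} if, almost surely, every non-trivial $\gamma\in\Gamma$ with translation length $\ell(\gamma)\leq D$ lies in a subgroup of $\Gamma$ which is conjugate in $L$ to $G$.
\end{definition*}

Conditions (2) and (3) say that $Y$ is a Delone set of finite local complexity, as in \cite{BH}. Condition (1) makes $\Gamma$ an \textbf{invariant random subgroup} \cite{ABB}, so that in the torsion-free case $\Gamma\backslash\HH^d$ is a unimodular random manifold \cite{AB}. This manifold is tiled by Voronoi cells of finitely many shapes, which meet in finitely many ways. A cocompact lattice $\Gamma_0$ gives the quasicrystal $(g\Gamma_0g^{-1},g\Gamma_0)$, with $g\Gamma_0$ uniform in $L/\Gamma_0$. In general, $\Gamma$ is a cocompact lattice exactly when $\Gamma\backslash Y$ is finite.

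We identify $L$ with $\SO'(q,\R)$, where $q$ is the standard Lorentzian form; see Section \ref{sec:background}. Our main result is the following.

\begin{MainTheorem}
Let $d\geq3$, and let $G\leq L$ be torsion-free and convex cocompact. The following are equivalent:
\begin{enumerate}
\item the trace of every element of $G$ is an algebraic number;
\item $G$ admits a quasicrystalline extension;
\item for every $D>0$, $G$ admits a torsion-free $D$-systolic quasicrystalline extension.
\end{enumerate}
If $G\leq\SO'(q,K)$ for a number field $K\subseteq\R$, then the extension in \textup{(3)} can be chosen so that $\Gamma$ is conjugate into $\SO'(q,K)$, and so that any prescribed bounded neighborhood of the convex core of $G\backslash\HH^d$ embeds in $\Gamma\backslash\HH^d$.
\end{MainTheorem}

There is no hypothesis on the field, on the Galois conjugates of $G$, or on the isomorphism type of $G$. In particular, $G$ need not be free, cubulated, or split by totally geodesic hypersurfaces. The price is that the groups $\Gamma$ we construct are not lattices in general, so the Main Theorem does not contain the theorem of \cite{HZ}. We have not been able to replace them by lattices (Question \ref{q:lattice}). Even forgetting $Y$, we know of no earlier way to place a general algebraic convex cocompact group, or even a general algebraic loxodromic element, in a discrete invariant random subgroup when $d\geq4$. The examples of \cite{ABB} in these dimensions are induced from lattices or glued from pieces of arithmetic manifolds.

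Our construction descends from the cut-and-paste constructions of \cite{GPS}, \cite{Agol}, \cite{BT}, \cite{BHW} and \cite{HZ}. Two ingredients replace admissibility and subgroup separability. First, arithmetic manifolds are replaced by cut-and-project arrangements of hyperplanes, which come from an $S$-arithmetic lattice in a product and exist over every number field; compare the model sets of \cite{BHP}. Second, an inclusion--exclusion identity writes the boundary of a polyhedral neighborhood of the convex core as a signed sum of boundaries of compact polytopes. The resulting cells are glued one color at a time. This last scheme is borrowed from Agol's proof of the virtual Haken conjecture \cite{AgolVHC}, with unimodular random trees \cite{AL} in place of finite covers.

\subsection{Density of groups with extensions}
The first application is the counterpart of Brooks' theorem. It applies to all torsion-free convex cocompact groups, including the locally rigid ones. Throughout the introduction, $d\geq3$.

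\begin{corollary}\label{cor:brooks}
The inclusion of a torsion-free convex cocompact group $G\leq L$ is a limit of faithful convex cocompact representations whose images admit quasicrystalline extensions.
\end{corollary}

It is shown in \cite{HZ} that classical Schottky groups are Chabauty limits of cocompact lattices. For invariant random subgroups we obtain the following.

\begin{corollary}\label{cor:chabauty}
There is a discrete torsion-free invariant random subgroup of $L$ whose support, in the Chabauty topology, contains every torsion-free convex cocompact subgroup of $L$.
\end{corollary}

\subsection{Complex systoles}
The complex translation length of a loxodromic element is the pair formed by its translation length and the conjugacy class of its holonomy in $\SO(d-1)$. The systoles of closed hyperbolic $d$-manifolds are dense \cite{DH}, and so are their complex systoles \cite{HZ}. Call a pair a \textbf{complex systole} of a torsion-free quasicrystal if, with positive probability, it is the complex translation length of a shortest closed geodesic in $\Gamma\backslash\HH^d$. These pairs can be described exactly.

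\begin{corollary}\label{cor:systoles}
A pair $(\ell,[A])$, with $\ell>0$ and $A\in\SO(d-1)$, is a complex systole of a torsion-free quasicrystal if and only if $e^\ell$ and the eigenvalues of $A$ are algebraic.
\end{corollary}

\subsection{Trace fields and geodesic embeddings}
Emery and Mila \cite{EM} showed that the classical gluing constructions produce lattices with totally real adjoint trace field. Kolpakov \cite{Kolpakov} recently found lattices in dimension $4$ without this property. For quasicrystals there is no restriction on the field in any dimension.

\begin{corollary}\label{cor:fields}
For every number field $K\subseteq\R$, there is a torsion-free quasicrystal $(\Gamma,Y)$ such that the adjoint trace field of $\Gamma$ is almost surely $K$.
\end{corollary}

Many arithmetic manifolds, and many manifolds glued from arithmetic pieces, embed geodesically in finite volume manifolds of one dimension higher \cite{KRS}, \cite{KRiS}. The last corollary applies to all closed manifolds.

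\begin{corollary}\label{cor:embedding}
For every closed hyperbolic manifold $M$ of dimension $d-1\geq3$, there is a torsion-free quasicrystal $(\Gamma,Y)$ such that $M$ almost surely embeds in $\Gamma\backslash\HH^d$ as a totally geodesic hypersurface.
\end{corollary}

Section \ref{sec:background} collects the background and three lemmas. The Main Theorem is proved in Section \ref{sec:main}, and the corollaries in Section \ref{sec:applications}.

\section{Background and notations}\label{sec:background}

\subsection{Convex cocompact groups}
Let $q=x_0^2+\dots+x_{d-1}^2-x_d^2$, with bilinear form $\langle\cdot,\cdot\rangle$. We regard $\HH^d$ as the upper sheet of $\{q=-1\}$, and fix a basepoint $o$. For a subring $\mathcal R\subseteq\R$, let $\SO'(q,\mathcal R)$ be the subgroup of $\SO(q,\mathcal R)$ preserving $\HH^d$. A vector $v$ with $q(v)>0$ defines the hyperplane $v^\perp\cap\HH^d$, with positive side $\langle\cdot,v\rangle\geq0$. We write $B(x,r)$ for closed balls and $N_r(E)$ for closed neighborhoods.

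A discrete group is \textbf{convex cocompact} if it acts cocompactly on a non-empty closed convex subset of $\HH^d$. We use the standard fact that this is an open condition on representations: near the inclusion, the orbit maps are quasi-isometric embeddings with uniform constants.

\begin{lemma}\label{lem:traces}
A torsion-free convex cocompact group $G\leq L$ with algebraic traces is conjugate into $\SO'(q,K)$ for some number field $K\subseteq\R$.
\end{lemma}

\begin{proof}
The representations $G\to L$ with the same character as the inclusion form a semialgebraic set defined over the field of real algebraic numbers. This field is real closed, so the algebraic points of the set are dense in it. Let $\sigma$ be such a point close to the inclusion.

Both $\sigma$ and the inclusion are semisimple. Indeed, a torsion-free convex cocompact group either is trivial or cyclic loxodromic, or else fixes no ideal point, in which case all its invariant subspaces are non-degenerate. Hence $\sigma(\gamma)=A\gamma A^{-1}$ for some $A\in\mathrm{GL}(d+1,\R)$. The orbit map of a real algebraic action is open onto the orbit, so we may take $A$ close to the identity. If $A^*$ is the adjoint with respect to $q$, then $A^*A$ commutes with $G$. So $A(A^*A)^{-1/2}\in L$ conjugates the inclusion to $\sigma$.
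\end{proof}

\subsection{$S$-arithmetic lattices}\label{subsec:S}
Let $K\subseteq\R$ be a number field. Let $S$ be a finite set of places containing the archimedean ones and at least one finite place $p_0$, and let $S'$ be $S$ with the identity embedding removed. The ring $\OS$ of $S$-integers is discrete in $\prod_{p\in S}K_p$, and $\prod_{p\in S}|a|_p\geq1$ for non-zero $a\in\OS$. Put
\[
\Lambda:=\SO'(q,\OS),\qquad L':=\prod_{p\in S'}\SO(q,K_p),\qquad Z:=(L\times L')/\Lambda,
\]
where $\Lambda$ is embedded diagonally. We write $\lambda'$ for the image of $\lambda\in\Lambda$ in $L'$. The groups $L$ and $L'$ are unimodular, and $\Lambda$ is a lattice in $L\times L'$ \cite{Borel}.

We call the points of $Z$ \textbf{phases}, and regard them as cosets. The groups $L$ and $L'$ act on $Z$ on the left, and the action of $L$ is free because $\lambda\mapsto\lambda'$ is injective.

The space $Z$ is not compact, and we will need to measure its cusps. Let $\|\cdot\|'$ be the product of the normalized maximum norms at the places in $S'$. For $z=(h,u)\Lambda$, $y\in\HH^d$ and an ideal point $\xi$, define the \textbf{height}
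\[
H_z(y,\xi):=\inf\big\{\,|\langle y,he\rangle|\,\|ue\|'\;:\;0\neq e\in\OS^{d+1},\ q(e)=0,\ he\text{ represents }\xi\,\big\},
\]
with $\inf\varnothing=\infty$. Heights are $L$-equivariant. They change by a bounded factor if $y$ is moved a bounded distance, or if $z$ is moved by a compact subset of $L'$. A non-empty sublevel set $\{H_z(\cdot,\xi)<\varepsilon\}$ is an open horoball.

\begin{lemma}\label{lem:heights}
The following hold.
\begin{itemize}
\item[(H1)] There is $c>0$ such that $H_z(y,\xi)H_z(y,\xi')\geq c$ whenever $\xi\neq\xi'$.
\item[(H2)] Fix $v\in\OS^{d+1}$ with $q(v)>0$ and a compact set $U\subseteq L'$. There is $c>0$ with the following property. If $(h,u)\in z$ with $u\in U$, if $y\in(hv)^\perp$, and if $\xi$ is not an ideal point of $(hv)^\perp$, then $H_z(y,\xi)\geq c$.
\item[(H3)] A subset of $Z$ is relatively compact if and only if $\inf_\xi H_z(o,\xi)$ is bounded away from zero on it.
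\end{itemize}
\end{lemma}

\begin{proof}
For (H1) and (H2), apply the product inequality to the non-zero $S$-integers $\langle e,e'\rangle$ and $\langle v,e\rangle$. At the identity place, use
\[
|\langle he,he'\rangle|\leq2|\langle y,he\rangle||\langle y,he'\rangle|\quad\text{and}\quad|\langle hv,he\rangle|\leq q(v)^{1/2}|\langle y,he\rangle|.
\]
By Mahler's criterion \cite[Ch. 4--5]{PR}, a set of phases is relatively compact if and only if $\|he\|\,\|ue\|'$ is bounded away from zero on it, for non-zero $e\in\OS^{d+1}$. When $q(e)\neq0$ this bound is automatic, by the product inequality applied to $q(e)$. This gives (H3).
\end{proof}

\subsection{Polyhedra around convex sets}
Let $\NN\subseteq\HH^d$ be locally finite and $\frac1{10}$-dense, and let $\rho\geq3$. For a non-empty closed convex set $E$, put $\NN_E:=\{x\in\NN:\rho\leq d(x,E)\leq\rho+2\}$.

\begin{lemma}\label{lem:polyhedra}
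For every $D>0$ there is $r>0$, independent of $\NN$, $\rho$ and $E$, with the following property. For each $x\in\NN_E$, let $P_x$ be a hyperplane through $x$ whose positive normal makes an angle less than $\frac1{100}$ with the gradient of $d(\cdot,E)$. Let $X$ be the intersection of the negative sides of the $P_x$. Then
\begin{enumerate}
\item $N_{\rho-2}(E)\subseteq X\subseteq N_{\rho+3}(E)$, and $X\cap P_x\subseteq B(x,5)$;
\item if $d(P_x,P_{x'})\leq D$, then $d(x,x')\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=d(x,E)$. Let $y$ be at distance $t$ from $x$, in a direction making an angle $\theta$ with the gradient. Using the supporting hyperplane of $E$ at the point nearest to $x$, we get
\begin{equation}\label{eq:convex}
\sinh d(y,E)\geq\cosh t\sinh s+\sinh t\cosh s\cos\theta .
\end{equation}
If $\theta\leq3\pi/4$, then $\tanh s>0.99$ gives $d(y,E)\geq s+t-2$. This applies to every point on the positive side of $P_x$, so $N_{\rho-2}(E)\subseteq X$.

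Suppose that $d(y,E)>\rho+3$. Take the point at distance $\rho+1$ from $E$ on the shortest segment from $E$ to $y$, and choose $x\in\NN_E$ within $\frac1{10}$ of it. The segment subtends an angle greater than $160^\circ$ at $x$. All of $E$ is seen from $x$ within $6^\circ$ of the negative gradient. Thus $\theta<\pi/4$, and $y\notin X$. This proves the second inclusion. For $y\in X\cap P_x$ we now have $\rho+t-2\leq\rho+3$, so $t\leq5$.

For (2), take $y=x'$ in \eqref{eq:convex}. If $t=d(x,x')\geq6$, then $\cos\theta\leq-0.9$, and the same holds at $x'$. So the segment $[x,x']$ meets both hyperplanes at angles greater than $\pi/4$. Hence $d(P_x,P_{x'})$ is at least $t$ minus a universal constant.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is proved in Section \ref{subsec:converse}. The rest of this section proves (1)$\Rightarrow$(3), together with the last assertion of the theorem.

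The construction can be summarized as follows. We enclose the convex hull of $G$ in a $G$-invariant polyhedron with colored facets. Claim \ref{claim:identity} expresses its boundary through the boundaries of finitely many compact polytopes. By Claim \ref{claim:walls}, each of these polytopes occurs as a cell of an invariant random arrangement of hyperplanes. We add or remove these cells according to their signs, and insert the $G$-invariant polyhedron. In the resulting measure on cells, every facet occurs equally often from its two sides (Claim \ref{claim:balance}). Claim \ref{claim:gluing} assembles the cells into an invariant random tiling of $\HH^d$, and $\Gamma$ is the symmetry group of this tiling.

\subsection*{Notations}
By Lemma \ref{lem:traces}, we may assume that $G\leq\SO'(q,K)$. Choose $S$ so that $G\leq\Lambda$. If $G$ is cocompact, there is nothing to prove, so assume it is not. Let $C$ be the convex hull of the limit set of $G$, or a point if $G$ is trivial. After increasing $D$, it is enough to control the elements with $\ell(\gamma)<D$. Let $r$ be given by Lemma \ref{lem:polyhedra}. The symbol $\delta_x$ denotes a Dirac mass.

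\subsection{An inclusion--exclusion identity}
The injectivity radius of $G\backslash\HH^d$ is bounded below. So there is a $G$-invariant, uniformly separated, $\frac1{10}$-dense set $\NN\subseteq\HH^d$ whose points span lines defined over $K$. Let $b$ bound the number of points of $\NN$ in a ball of radius $r$, and put $n:=2b$. The numbers $1,\dots,n$ are called \textbf{colors}.

For each $x\in\NN$ and each color $j$, choose a finite set of vectors in $x^\perp\cap\OS^{d+1}$ such that every unit tangent vector at $x$ makes an angle less than $\frac1{100}$ with one of them. Make these choices $G$-equivariantly. An \textbf{index} is a triple $i=(x_i,j,v_i)$, where $v_i$ is one of the vectors chosen for $x_i$ and $j$. Write $P_i:=v_i^\perp$. The group $G$ acts freely on indices and preserves colors. We also arrange that
\begin{equation}\label{eq:generic}
\langle v_i,v_k\rangle^2\neq q(v_i)q(v_k)\quad\text{if $i,k$ have different colors and $d(x_i,x_k)\leq r$.}
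\end{equation}
This is possible because, when the orbits of vectors are chosen one at a time, each vector has to avoid only finitely many proper subvarieties of $x^\perp$.

Fix $\rho\geq3$ so large that every non-trivial element of $G$ moves every point $x$ with $d(x,C)\geq\rho$ by more than $2nr$. We are free to take $\rho$ as large as we like. By residual finiteness, $G$ has a finite index subgroup $G_0$ whose non-trivial elements move every point by more than $r$. Color the points of $\NN$ so that distinct points at distance at most $r$ have different colors, as follows. On $\{d(x,C)\geq\rho\}$, color the $G$-orbits greedily with $b$ colors. On the remainder, color the $G_0$-orbits greedily with the other $b$ colors.

Let $E$ be a non-empty closed convex set. For each $x\in\NN_E$, select the index based at $x$, with the color of $x$, whose vector is closest in direction to the gradient of $d(\cdot,E)$. Break ties using a fixed $G$-invariant ordering of the indices at each point. Let $I(E)$ be the set of selected indices, and let $X(E)$ be the polyhedron of Lemma \ref{lem:polyhedra}. The assignment $E\mapsto I(E)$ is $G_0$-equivariant, and $I(C)$ is $G$-invariant.

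Call distinct indices $i,k$ \textbf{adjacent} if $d(P_i,P_k)\leq D$. Adjacent elements of $I(E)$ have base points within distance $r$, and hence have different colors. For $i\in I(E)$, let $J_i\subseteq I(E)$ consist of the indices reachable from $i$ by a chain of adjacent elements with decreasing colors, including $i$ itself. The base points of $J_i$ lie in $B(x_i,nr)$. If $k\in J_i$, then $J_k\subseteq J_i$, and $J_k$ can be read off from $J_i$.

For $x\in\NN_E$ with selected index $i$, let $\tau(x,E)$ be the $G$-orbit of the triple $(J_i,\,i,\,X(E)\cap P_i)$. We view it as an element of the free abelian group on such orbits. Put $\tau(x,E):=0$ if $x\notin\NN_E$ or if $E$ is empty. By construction,
\begin{equation}\label{eq:local}
\tau(x,E)\text{ depends only on $x$ and }E\cap B(x,R),\qquad\text{where }R:=\rho+nr+2.
\end{equation}

\begin{claim}\label{claim:identity}
There are non-empty compact convex sets $E_1,\dots,E_m$ and signs $\varepsilon_a=\pm1$ such that
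\[
\sum_{x\in G_0\backslash\NN}\tau(x,C)=\sum_{a=1}^m\varepsilon_a\sum_{x\in\NN}\tau(x,E_a).
\]
\end{claim}

Choose a ball $B_0$ so large that every ball $B(x,R)$ meeting $C$ is contained in a $G_0$-translate of $B_0$. For a finite set $A\subseteq G_0$, put $C_A:=C\cap\bigcap_{\gamma\in A}\gamma B_0$, so that $C_\varnothing=C$. For each $x\in\NN$ we have
\[
\sum_{A}(-1)^{|A|}\,\tau(x,C_A)=0.
\]
Indeed, only finitely many terms are non-zero, and all of them vanish if $B(x,R)$ misses $C$. Otherwise, choose $\gamma\in G_0$ with $B(x,R)\subseteq\gamma B_0$. By \eqref{eq:local}, adding $\gamma$ to $A$ does not change $\tau(x,C_A)$, so the terms cancel in pairs.

Now sum over $x\in G_0\backslash\NN$. Since $G_0$ is torsion-free, it acts freely on its non-empty finite subsets. So the sum over the pairs $(x,A)$ with $A\neq\varnothing$ can be rewritten as a sum over all $x\in\NN$ and over representatives $A$ of the $G_0$-orbits. Only finitely many orbits have $C_A\neq\varnothing$. Taking the sets $C_A$ as the $E_a$, with signs $(-1)^{|A|+1}$, proves Claim \ref{claim:identity}.

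\subsection{Walls and cells}
A \textbf{cluster} is a $G$-translate of one of the sets $I(E_a)$, or of one of the sets $J_i$ formed in $I(E_a)$ or in $I(C)$. There are finitely many $G$-orbits of clusters.

Let $U$ be a small compact neighborhood of the identity in $L'$, and normalize Haar measure so that $U$ has mass one. Put $U_i:=U$ for one index $i$ in each $G$-orbit, and extend this by $U_{\gamma i}:=U_i\gamma'^{-1}$. For a cluster $J$, define
\[
Z_J:=\big\{(h,(u_k)_{k\in J})\Lambda\;:\;u_iu_k^{-1}\in U_iU_k^{-1}\text{ for all }i,k\in J\big\}\subseteq\big(L\times(L')^J\big)/\Lambda,
\]
where $\Lambda$ is embedded diagonally. Each $k\in J$ gives a projection $z\mapsto z_k\in Z$. The ratios $u_iu_k^{-1}$ are invariant under $\Lambda$ and range over a compact set. So $Z_J$ is an $L$-invariant set of finite Haar measure.

The \textbf{walls} of $z\in Z_J$ are the pairs $(k,hv_k)$, where $k\in J$ and $(h,u)\in z_k$ with $u\in U_k$. Such a wall has an index, a color, and a co-oriented hyperplane $hP_k$, with which we often identify it. Relabeling the indices by $\gamma\in G$ identifies $Z_J$ with $Z_{\gamma J}$, and preserves the walls.

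Fix $R_1$ larger than $nr+D+5$ and larger than the diameter of each $N_{\rho+3}(E_a)$.

\begin{claim}\label{claim:walls}
If $U$ is small enough, the following hold for every cluster $J$ and every $z\in Z_J$:
\begin{itemize}
\item[(A1)] the walls of $z$ form a locally finite family;
\item[(A2)] if two walls of $z$ are at distance at most $D$, their indices are equal or adjacent;
\item[(A3)] two distinct walls of $z$ which meet have different colors and different hyperplanes;
\item[(A4)] if $(h,u)\in z_k$ with $u\in U_k$, then $hP_k$ is the only wall of index $k$ meeting $B(hx_k,R_1)$.
\end{itemize}
\end{claim}

Property (A1) follows from the discreteness of $\OS$. Consider two walls $(i,hv_i)$ and $(k,h\lambda v_k)$, where $(h,(u_l)_{l\in J})\in z$, $u_i\in U_i$ and $u_k\lambda'\in U_k$. The definition of $Z_J$ gives
\[
\lambda'\in U_i^{-1}U_iU_k^{-1}U_k .
\]
For each of the finitely many clusters up to the action of $G$, this set shrinks to the identity with $U$.

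Suppose that the two walls are at distance at most $D$. The $S$-integer $\langle v_i,\lambda v_k\rangle-\langle v_i,v_k\rangle$ is then bounded at the identity place, independently of $U$, and it is small at all other places of $S$. So it vanishes. The two walls therefore have the same Gram matrix as $v_i$ and $v_k$, which proves (A2). Suppose that they meet. If $i=k$, their vectors lie in a positive definite subspace and differ by an isotropic vector, so they are equal. If $i\neq k$, their colors differ and \eqref{eq:generic} applies. This proves (A3). For (A4), apply the same discreteness argument to the coordinates of $\lambda v_k-v_k$. This proves Claim \ref{claim:walls}.

A \textbf{marked wall} $\w$ consists of a cluster of the form $J_i$, a point $z\in Z_{J_i}$, and a wall of $z$ with index $i$. These data are taken up to relabeling by $G$. The phase of $\w$ is $z_i$. For any cluster $J$, a wall of $z\in Z_J$ with index $k$ becomes a marked wall by projecting $z$ to $Z_{J_k}$. In particular, each marked wall $\w=(J_i,z,\cdot)$ determines the family of all marked walls of $z$, which we say are \textbf{recorded} by $\w$. Their colors are at most the color of $\w$. Those of the same color as $\w$ have the same cluster and the same point $z$.

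We use two kinds of \textbf{cells}. A cell $c$ is a convex polyhedron together with the data described below, and it carries a family $\AW(c)$ of marked walls.
\begin{itemize}
\item A \textbf{generic cell} consists of a number $a\in\{1,\dots,m\}$, a point $z\in Z_{I(E_a)}$, and the closure of a component of the complement of the walls of $z$. The family $\AW(c)$ consists of all marked walls of $z$.
\item A \textbf{core cell} consists of a coset $hG\in L/G$ and a tuple $u=(u_i)_{i\in I(C)}$ with $u_i\in U_i$ and $u_{\gamma i}=u_i\gamma'^{-1}$. Its polyhedron is $hX(C)$. The family $\AW(c)$ consists of the walls $(i,hv_i)$ for $i\in I(C)$, marked by $(h,u|_{J_i})\Lambda\in Z_{J_i}$.
\end{itemize}
Replacing $h$ by $h\gamma$ only permutes the marked walls of a core cell, because $(h\gamma,u_k)\Lambda=(h,u_{\gamma k})\Lambda$. The group $L$ acts on marked walls and on cells. Marked walls and generic cells have trivial stabilizers, and a core cell has stabilizer $hGh^{-1}$.

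For both kinds of cell, the members of $\AW(c)$ through a given point have different colors and different hyperplanes. Moreover, cells have the following property.
\begin{itemize}
\item[($*$)] Let $\w\in\AW(c)$ and $y\in c\cap\w$. Consider the marked walls which pass within distance $D$ of $y$ and have color at most that of $\w$. Such a wall belongs to $\AW(c)$ if and only if it is recorded by $\w$.
\end{itemize}
For generic cells, this follows from (A2). For a core cell with $\w=hP_i$, such a member of $\AW(c)$ has its index in $J_i$, so it is recorded. Conversely, $y$ lies within distance $5$ of $hx_i$, so by (A4) a recorded wall of index $k$ passing within $D$ of $y$ is $hP_k$.

We now define $L$-invariant measures on cells. Let $\mu_a$ be obtained by integrating the counting measure on the cells of $z$ over $z\in Z_{I(E_a)}$. For $h\in L$ and $u\in\prod_{i\in I(E_a)}U_i$, property (A4) shows that the only walls of $z=(h,u)\Lambda$ meeting $hX(E_a)$ are among the $hP_i$. So $hX(E_a)$ is a cell of $z$. Let $\mu_a'$ be the image of Haar measure on $L\times\prod U_i$ under this map to cells. The map is injective. Indeed, if $(h,u)$ and $(h\lambda,u\lambda')$ give the same cell, then (A4) shows that $\lambda$ fixes the normal vectors of all facets of the compact polytope $X(E_a)$, and these span $\R^{d+1}$. It follows by unfolding that
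\[
\mu_a'\leq\mu_a .
\]
On core cells, take the product of the invariant measure on $L/G$ and the Haar measures of the $U_i$, for $i\in G\backslash I(C)$. Let $\mu_C$ be $[G:G_0]$ times this measure. Finally, set
\[
\mu:=\mu_C+\sum_{a=1}^m(\mu_a-\varepsilon_a\mu_a').
\]
This is a positive $L$-invariant measure. The set of cells containing $o$ has finite $\mu$-measure, since the $Z_J$ and $G\backslash X(C)$ have finite volume.

For a measure $\nu$ on cells, define measures $\partial^+\nu$ and $\partial^-\nu$ on pairs $(\w,y)$ with $y\in\w$. To obtain $\partial^\pm\nu$, take the $(d-1)$-dimensional volume on $c\cap\w$, sum over the $\w\in\AW(c)$ which have $c$ on their $\pm$ side, and integrate over $c$.

\begin{claim}\label{claim:balance}
The measures $\partial^+\mu$ and $\partial^-\mu$ are equal and $\sigma$-finite.
\end{claim}

In a locally finite arrangement, almost every point of a wall lies in exactly one cell on each side. So $\partial^+\mu_a=\partial^-\mu_a$, and this measure is $\sigma$-finite. The measures $\partial^+\mu_C$ and $\partial^+\mu_a'$ vanish. It remains to prove that $\partial^-\mu_C=\sum_a\varepsilon_a\partial^-\mu_a'$.

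For a triple $(J_i,i,F)$, let $\beta(J_i,i,F)$ be the image of the product measure on $L\times\prod_{k\in J_i}U_k\times F$ under the map
\[
(h,u,y)\longmapsto\big((J_i,(h,u)\Lambda,hv_i),\,hy\big).
\]
By unimodularity, it depends only on the $G$-orbit of the triple. Integrating out the variables $u_k$ with $k\notin J_i$ gives
\[
\partial^-\mu_a'=\sum_{x\in\NN}\beta(\tau(x,E_a)),\qquad\partial^-\mu_C=\sum_{x\in G_0\backslash\NN}\beta(\tau(x,C)).
\]
In the second formula we use the choice of $\rho$. It ensures that the members of $J_i$ lie in different $G$-orbits, so that the variables $u_k$ with $k\in J_i$ are independent. Claim \ref{claim:balance} now follows from Claim \ref{claim:identity}.

\subsection{Gluing}
For $0\leq j\leq n$, a \textbf{$j$-piece} is a non-empty, locally finite family $V$ of cells with disjoint interiors, whose union $|V|$ is convex, and which satisfies the following for all $y\in|V|$:
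\begin{itemize}
\item[(B1)] the set $\AW_j(y)$ of members of $\AW(c)$ which have color at most $j$ and pass within distance $D$ of $y$ is the same for all cells $c\in V$ containing $y$;
\item[(B2)] near $y$, the set $|V|$ is the closure of one chamber of the arrangement formed by the members of $\AW_j(y)$ through $y$.
\end{itemize}
A single cell is an $n$-piece, and a $0$-piece is a tiling of $\HH^d$. By (B1), a marked wall in $\AW_j(y)$ remains in $\AW_j(y)$ when $y$ moves along a path in $|V|$ that stays within distance $D$ of the wall. We refer to this as \emph{persistence}. The cells of a piece can be enumerated using a fixed dense sequence of points, so pieces form a standard Borel $L$-space.

\begin{claim}\label{claim:gluing}
For $j=n,\dots,0$, there is a $\sigma$-finite $L$-invariant measure $\mu^{(j)}$ on $j$-pieces such that
\[
\int\sum_{c\in V}\delta_c\;d\mu^{(j)}(V)=\mu .
\]
\end{claim}

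We start with $\mu^{(n)}=\mu$, and construct $\mu^{(j-1)}$ from $\mu^{(j)}$ in three steps.

\smallskip
\emph{Matching the faces.} A \textbf{face} of a $j$-piece $V$ is a pair $(\w,F)$, where $\w$ is a marked wall of color $j$, the set $F=|V|\cap\w$ has dimension $d-1$, and $\w\in\AW_j(y)$ for some $y\in F$. By persistence, the last condition then holds for all $y\in F$. By ($*$), for $y\in F$ the set $\AW_j(y)$ consists of the walls recorded by $\w$ which pass within $D$ of $y$. By (B2), $F$ is therefore the closure of a component of the complement, in $\w$, of the other recorded walls. In particular, $F$ is determined by $\w$ and any one of its interior points.

Let $\nu^\pm$ be the measure on faces obtained by integrating, against $\mu^{(j)}$, the counting measure on those faces of $V$ which have $V$ on their $\pm$ side. Integrating the volume on $F$ against $\nu^\pm$ gives the part of $\partial^\pm\mu$ with color $j$. By Claim \ref{claim:balance} and the previous paragraph, $\nu^+=\nu^-=:\nu$, and $\nu$ is $\sigma$-finite.

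Disintegrating over $\nu$ gives probability measures $\kappa_f^+$ and $\kappa_f^-$ on the $j$-pieces which have $f$ as a face and lie on the indicated side of it. For each $g\in L$, uniqueness of disintegration gives $\kappa^\pm_{gf}=g_*\kappa^\pm_f$ almost everywhere. By \cite[Prop. B.5]{Zimmer}, we may assume that this holds for all $g$ and all $f$ in an invariant conull set. Almost surely, every face that occurs below belongs to this set.

\smallskip
\emph{Growing a tree of pieces.} Start with a $j$-piece $V$. Its stabilizer acts freely on its faces. For one face $f$ in each orbit, draw a piece on the other side of $f$ according to $\kappa_f^+$ or $\kappa_f^-$, all draws being independent. Repeat this for each new piece, omitting the orbit of the face along which that piece was attached. The result is a tree of groups with trivial edge groups, whose vertex groups are the stabilizers of the pieces. Its fundamental group maps to $L$. The translates of the chosen pieces, indexed by the vertices of the Bass--Serre tree, form a family in which every face of every piece is shared with exactly one other piece. Let $\widehat W$ be their abstract union along these faces. It comes with a natural map to $\HH^d$.

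Each point of a piece lies on at most one of its faces. At a point $y$ of a face, the two pieces have the same set $\AW_j(y)$. Their union near $y$ is a closed chamber of the walls through $y$ with color less than $j$. At a point lying on no face, deleting the wall of color $j$, if there is one, does not change the chamber. So $\widehat W$ is a simply connected, locally convex hyperbolic manifold with boundary. It has the following property.
\begin{itemize}
\item[($\dagger$)] All faces met by a path of length at most $D$ in $\widehat W$ have the same cluster $J_i$ and the same point $z\in Z_{J_i}$, and hence the same phase.
\end{itemize}
Indeed, the wall of one such face persists along the whole path. By ($*$), it is recorded by the wall of every other face that the path meets, and the two walls have the same color.

By (A1) and (A3), the walls appearing in ($\dagger$) belong to a locally finite family of disjoint hyperplanes. So a path of length at most $D$ needs a definite length, depending on the path, to pass from one face of a piece to another. Consequently, a path of finite length visits only finitely many pieces, and $\widehat W$ is complete. A complete, simply connected, locally convex hyperbolic manifold develops isometrically onto a closed convex subset of $\HH^d$ \cite[Sec. I.1.4]{CEG}. Hence the cells of $\widehat W$ form a $(j-1)$-piece $W$. Its decomposition into $j$-pieces is recovered from $W$ by cutting along the facets of color $j$.

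\smallskip
\emph{Invariance.} Draw $V$ according to $\mu^{(j)}$ and grow the tree. This defines an $L$-invariant measure $\widetilde\mu$ on pairs $(W,V)$. Summing over the faces of $V$ gives a measure on triples $(W,V,f)$. Because the kernels are equivariant, this measure has a second description. Draw $f$ according to $\nu$, and draw pieces on its two sides independently from $\kappa_f^+$ and $\kappa_f^-$. Grow the tree from both pieces, omitting the orbit of $f$ in each. Then let $V$ be either one of the two pieces.

This description is symmetric in the two pieces. Therefore $\widetilde\mu$ is invariant under the countable Borel equivalence relation which changes $V$ and keeps $W$ fixed. This relation has a Borel transversal, so there is a unique $\sigma$-finite measure $\mu^{(j-1)}$ with
\[
\widetilde\mu=\int\sum_{V\subseteq W}\delta_{(W,V)}\,d\mu^{(j-1)}(W).
\]
By uniqueness, $\mu^{(j-1)}$ is $L$-invariant. Summing over the cells of $V$ gives the required formula, and this proves Claim \ref{claim:gluing}.

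\smallskip
By invariance, the point $o$ lies in exactly one cell of $\mu^{(0)}$-almost every tiling. So the total mass of $\mu^{(0)}$ is $\mu(\{c:o\in c\})$, which is finite. The invariant event that the tiling has a core cell has positive measure, since $\mu_C\neq0$. Conditioning on this event, we obtain an $L$-invariant random tiling $W$. Let $\Gamma$ be its stabilizer in $L$. It preserves the decomposition of $W$ into $j$-pieces for every $j$.

By construction, the stabilizer of a piece preserves the tree grown from that piece. So $\Gamma$ contains the stabilizer $hGh^{-1}$ of each core cell. The translates of this cell under $\Gamma$ are cells of $W$, and $X(C)\supseteq N_{\rho-2}(C)$. Hence the open $(\rho-2)$-neighborhood of the convex core of $G\backslash\HH^d$ embeds in $\Gamma\backslash\HH^d$.

\subsection{Short geodesics}
Let $\gamma\in\Gamma$ be non-trivial with $\ell(\gamma)<D$. Choose $y$ in the interior of a cell with $d(y,\gamma y)<D$. If $\gamma y$ lies in the same cell, then $\gamma$ stabilizes this cell, which must be a core cell.

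Otherwise, for some $j$, the points $y$ and $\gamma y$ lie in the same $(j-1)$-piece but in different $j$-pieces. Then $\gamma$ preserves that $(j-1)$-piece, and the segment $[y,\gamma y]$ meets a face, with wall $\w$, at a point $p$. The path $[p,\gamma y]\cup[\gamma y,\gamma p]$ has length less than $D$. By ($\dagger$), the walls $\w$ and $\gamma\w$ have the same phase. Since $L$ acts freely on $Z$, this forces $\gamma=1$, a contradiction.

Thus every non-trivial element with $\ell(\gamma)<D$ lies in a subgroup $hGh^{-1}$ of $\Gamma$. In particular, $\Gamma$ is discrete and torsion-free.

\subsection{The Delone set}
It remains to construct $Y$. We first attach phases to points. Fix $R_2$ such that $X(C)\subseteq N_{R_2}(Go)$. To a point $y$ of a generic cell, attach the phases $z_k$ of that cell, for $k\in I(E_a)$. To a point $y$ of a core cell, attach the phases $(h\gamma,1)\Lambda$, for those $\gamma\in G$ with $d(h\gamma o,y)\leq R_2$. Let $\Phi(y)$ be the set of all phases attached to $y$ by the cells containing it. This assignment is equivariant. Below, compact sets and constants may depend on the choices made so far, but never on $W$.

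\begin{claim}\label{claim:phases}
After an equivariant modification of $\Phi$, the following hold:
\begin{itemize}
\item[(C1)] for each $t$ there is a compact set $Q_t\subseteq L'$ such that $z'\in Q_tz$ whenever $z\in\Phi(y)$, $z'\in\Phi(y')$ and $d(y,y')\leq t$;
\item[(C2)] the phases $g^{-1}z$, for $g\in L$ and $z\in\Phi(go)$, lie in a fixed compact subset of $Z$.
\end{itemize}
\end{claim}

We first verify (C1) for the unmodified assignment. It suffices to treat $t=D$. We prove the statement for the cells of a single $j$-piece, by downward induction on $j$. For a single cell $c$, it follows from the definitions and the finiteness of the number of orbits of clusters. For the same reason, the phase of a wall of $\AW(c)$ through $y\in c$ differs by a bounded element of $L'$ from the phases that $c$ attaches to $y$. Now suppose that a segment of length at most $D$ joins two different $j$-pieces of a $(j-1)$-piece. It meets a face of each of them, and by ($\dagger$) these faces have the same phase. Applying the inductive hypothesis at the two ends of the segment completes the induction.

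To obtain (C2), we modify $\Phi$ in certain horoballs. Let $c$ be a generic cell and $\xi$ an ideal point. The walls of $\AW(c)$ having $\xi$ as an ideal point are at distance zero from each other. So by (A2), those of the lowest color all have the same phase, which we call $z(c,\xi)$. If there is no such wall, let $z(c,\xi):=z_k$ for an index $k\in I(E_a)$ fixed in advance. Fix a small $\varepsilon>0$. If the horoball
\[
\mathcal B=\{y:H_z(y,\xi)<\varepsilon\},\qquad z=z(c,\xi),
\]
meets $c$, we call it a \textbf{cusp}.

We claim that every cell $c'$ meeting $\mathcal B$ is generic and satisfies $z(c',\xi)=z$. Since $\mathcal B$ is open and connected, it suffices to treat a cell $c'$ which shares a facet with $c$ near a point $y\in\mathcal B$. The two cells were glued along a common marked wall $\w$ through $y$. By (C1), the phase of $\w$ and all phases in $\Phi(y)$ have height at most a constant times $\varepsilon$ at $(y,\xi)$. The phases attached by core cells have heights bounded below, by (H3). So $c'$ is generic if $\varepsilon$ is small. By (H2), $\xi$ is an ideal point of $\w$. By (A2), in each of $\AW(c)$ and $\AW(c')$, the walls through $\xi$ with color at most that of $\w$ are exactly the walls through $\xi$ recorded by $\w$. Hence $z(c',\xi)=z(c,\xi)$, as claimed. It follows from this, together with (H1) and (C1), that distinct cusps are disjoint when $\varepsilon$ is small.

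Let $\mathcal B$ be a cusp. Write $z=(h,u)\Lambda$, and let $he$ represent $\xi$, where $e\in\OS^{d+1}$. The isotropic line in $K_{p_0}^{d+1}$ spanned by the $p_0$-component of $ue$ depends only on $(z,\xi)$, and it is unchanged by the action of $L$. Fix $s\in K_{p_0}$ with $|s|>1$, and choose $\alpha\in\SO(q,K_{p_0})\leq L'$ acting on this line as multiplication by $s$. The space of isotropic lines is compact and homogeneous, so we can take $\alpha$ to be a bounded Borel function of the line. For $y\in\mathcal B$, replace $\Phi(y)$ by $\{\alpha^{k(y)}z\}$, where $k(y)$ is the least integer with $|s|^{k(y)}H_z(y,\xi)\geq\varepsilon$.

Extend $k$ by zero outside $\mathcal B$. Then $|k(y)-k(y')|$ is bounded in terms of $d(y,y')$, so (C1) still holds. For $y\in\mathcal B$, the new phase has height in $[\varepsilon,|s|\varepsilon)$ at $(y,\xi)$. By (H1), its height at every other ideal point is at least $\varepsilon$, provided $\varepsilon$ is small. If $y$ lies in a generic cell $c$ and in no cusp, then $H_{z(c,\xi)}(y,\xi)\geq\varepsilon$ for all $\xi$. So all phases in $\Phi(y)$ have heights bounded below. The same is true in core cells. Now (H3) gives (C2), which proves Claim \ref{claim:phases}.

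\smallskip
By (C2), there are compact sets $B_1\subseteq L$ and $\Omega_1\subseteq L'$ such that each phase $g^{-1}z$ with $z\in\Phi(go)$ has a representative in $B_1\times\Omega_1$. Let $t_1$ bound $d(o,b_1o)$ for $b_1\in B_1$, put $\Omega:=Q_{t_1}\Omega_1$, and define
\[
Y:=\{h\in L\;:\;(h,u)\in z\text{ for some }z\in\Phi(ho)\text{ and }u\in\Omega\}.
\]
This set depends equivariantly on $W$. So $\Gamma Y=Y$, and the law of $(\Gamma,Y)$ is invariant.

Given $g\in L$ and $z\in\Phi(go)$, there is $(gb_1,u)\in z$ with $b_1\in B_1$ and $u\in\Omega_1$. By (C1), $gb_1\in Y$. Thus $YB_1^{-1}=L$. If $h_1,h_2\in Y$ and $d(h_1o,h_2o)\leq t$, then (C1) shows that $\lambda=h_1^{-1}h_2$ belongs to $\Lambda$ and satisfies $\lambda'\in\Omega^{-1}Q_t^{-1}\Omega$. For each $t$, only finitely many $\lambda\in\Lambda$ with $d(o,\lambda o)\leq t$ satisfy this condition. So $Y^{-1}Y$ lies in a fixed closed discrete subset of $L$, and $(\Gamma,Y)$ is a quasicrystal. Finally, $h^{-1}\Gamma h\subseteq Y^{-1}Y\subseteq\Lambda$ for $h\in Y$. This completes the proof of (1)$\Rightarrow$(3) and of the last assertion of the theorem.

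\subsection{Quasicrystals have algebraic traces}\label{subsec:converse}
We adapt the classical deduction of algebraicity from Calabi--Weil rigidity. Let $\lie=\mathfrak{so}(d,1)$, with the adjoint action.

\begin{lemma}\label{lem:vanishing}
If $d\geq3$, then the continuous cohomology $H^1(L,\pi\otimes\lie)$ vanishes for every unitary representation $\pi$ of $L$.
\end{lemma}

\begin{proof}
By the van Est theorem \cite[Ch. IX]{BW}, this cohomology is computed by the relative Lie algebra complex with coefficients in $\pi^\infty\otimes\lie$. By Kuga's lemma \cite[Sec. II.2]{BW}, the Laplacian of this complex is $\square=c_0-\pi(\mathcal C)$, where $\mathcal C$ is the Casimir element and $c_0$ is a constant. By the Matsushima--Murakami formula, $\square$ is also the sum of a non-negative operator and an algebraic operator which does not depend on $\pi$. For the adjoint representation and $d\geq3$, this algebraic operator is positive definite on $1$-cochains \cite{Weil}, \cite{Raghunathan}. So $\square\geq c_1>0$ on $1$-cochains.

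The operator $\pi(\mathcal C)$ is essentially self-adjoint and commutes with $\pi$. Its spectral projections give a splitting $\pi=\pi_1\oplus\pi_2$, with $|c_0-\pi(\mathcal C)|\leq c_1/2$ on $\pi_1$ and $|c_0-\pi(\mathcal C)|\geq c_1/2$ on $\pi_2$. For $\pi_1$, there are no non-zero $1$-cochains. For $\pi_2$, the Laplacian has a bounded inverse commuting with $L$. It is thus an automorphism of the complex, and it is null-homotopic. In both cases $H^1$ vanishes.
\end{proof}

Let $(\Gamma,Y)$ be a quasicrystal, and let $\mathbb P$ be the law of $Y$. Let $\mathsf d:\R\to\R$ be a derivation, applied to matrices entrywise. The map $\eta(g):=\mathsf d(g)g^{-1}$ takes values in $\lie$ and satisfies $\eta(gh)=\eta(g)+\Ad(g)\eta(h)$. Choose an element $y(Y)\in Y\cap B^{-1}$ in a Borel way, and put
\[
\lambda(g,Y):=y(gY)^{-1}g\,y(Y)\in\Delta,\qquad\zeta(g,Y):=\Ad(y(gY))\,\eta(\lambda(g,Y)).
\]
Then $\zeta(gh,Y)=\zeta(g,hY)+\Ad(g)\zeta(h,Y)$. When $g$ ranges over a compact set, $\lambda(g,Y)$ takes only finitely many values. So $\zeta$ is Borel, and it is bounded for $g$ in a compact set, even though $\mathsf d$ need not be measurable. Hence $g\mapsto\zeta(g,g^{-1}\cdot)$ is a measurable, and therefore continuous, cocycle with values in $L^2(\mathbb P)\otimes\lie$.

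By Lemma \ref{lem:vanishing}, there is a measurable $\lie$-valued function $f$ such that, for each $g$ and almost every $Y$,
\[
f(gY)=\zeta(g,Y)+\Ad(g)f(Y).
\]
Apply \cite[Prop. B.5]{Zimmer} to the map $Y\mapsto(Y,f(Y))$, with the skew product action defined by $\zeta$ on the target. This allows us to assume that the identity holds for all $g$ and for all $Y$ in an invariant conull set.

For such a $Y$ and for $\gamma\in\Gamma$, put $\lambda=y(Y)^{-1}\gamma\,y(Y)$ and $T=\Ad(y(Y))^{-1}f(Y)$. The identity becomes $\eta(\lambda)=T-\Ad(\lambda)T$, that is, $\mathsf d(\lambda)=T\lambda-\lambda T$. Taking traces gives $\mathsf d(\tr\,\gamma)=0$.

All traces of elements of $\Gamma$ lie in the fixed countable set $\tr(\Delta)$. For each transcendental number in this set, there is a derivation of $\R$ which does not vanish on it. Therefore,
\begin{equation}\label{eq:algebraic}
\text{almost surely, all elements of $\Gamma$ have algebraic trace.}
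\end{equation}
This proves (2)$\Rightarrow$(1), and completes the proof of the Main Theorem. \qed

\begin{remark}
The hypothesis $d\geq3$ is used only in Lemma \ref{lem:vanishing}. The implication (1)$\Rightarrow$(3) also holds for $d=2$, while closed surfaces with transcendental traces show that the converse fails there.
\end{remark}

\begin{remark}
The interior of $G\backslash X(C)$ is never cut. It enters the argument only through the balls in the proof of Claim \ref{claim:identity}. This is why no separability or splitting property of $G$ is needed.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Density and the Chabauty topology}

\begin{proof}[Proof of Corollary \ref{cor:brooks}]
The space $\mathrm{Hom}(G,L)$ is a semialgebraic set defined over $\Q$, so its real algebraic points are dense. Those close to the inclusion are faithful and convex cocompact, and the Main Theorem applies to their images.
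\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chabauty}]
There are countably many torsion-free convex cocompact groups with algebraic entries. For each such group $G$ and each integer $k\geq1$, take a torsion-free extension in which the $k$-neighborhood of the convex core embeds. Let $\mathbb P$ be a convex combination, with positive weights, of the laws of all the resulting invariant random subgroups. Its support is closed and invariant under conjugation.

Fix $G$ with algebraic entries, and let $C$ be its convex hull. For each $k$, the support contains a group $\Gamma_k\geq G$ such that $\gamma N_k(C)\cap N_k(C)=\varnothing$ for all $\gamma\in\Gamma_k\setminus G$. The elements of $\Gamma_k\setminus G$ leave every compact subset of $L$ as $k\to\infty$. So $\Gamma_k\to G$, and $G$ belongs to the support.

For an arbitrary torsion-free convex cocompact group, use the algebraic deformations from Corollary \ref{cor:brooks}. Their orbit maps are quasi-isometric embeddings with uniform constants, so their images converge to the given group in the Chabauty topology.
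\end{proof}

\subsection{Complex systoles}

\begin{proof}[Proof of Corollary \ref{cor:systoles}]
Let $g$ have complex translation length $(\ell,[A])$. Its eigenvalues are $e^{\pm\ell}$ and the eigenvalues of $A$. They are algebraic if and only if all powers of $g$ have algebraic trace. So the condition is necessary, by \eqref{eq:algebraic}. If it holds, take a torsion-free $\ell$-systolic extension of $\langle g\rangle$. Every non-trivial element of $\Gamma$ with translation length at most $\ell$ is then conjugate in $L$ to $g^{\pm1}$, and a conjugate of $g$ belongs to $\Gamma$.
\end{proof}

\subsection{Trace fields and geodesic embeddings}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Choose $t\in K$ with $t>1$ and $K=\Q(t+t^{-1})$. Let $g\in\SO'(q,K)$ act with eigenvalues $t^{\pm1}$ on the two isotropic lines of the $(x_{d-1},x_d)$-plane, and trivially on the orthogonal complement of this plane. Then $\tr\,\Ad(g)$ differs from $(d-1)(t+t^{-1})$ by an integer, so it generates $K$. The Main Theorem gives an extension of $\langle g\rangle$ with $\Gamma$ conjugate into $\SO'(q,K)$. The adjoint traces of $\Gamma$ therefore generate exactly $K$.
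\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embedding}]
Embed $\pi_1(M)\leq\Isom(\HH^{d-1})$ in $L$, letting the orientation-reversing elements exchange the two sides of $\HH^{d-1}$. By Calabi--Weil rigidity, the image $G$ has algebraic traces. It is convex cocompact, with convex core $M$. The last assertion of the Main Theorem gives the embedding.
\end{proof}

To pass from quasicrystals to lattices, one would need to replace the infinite generic cells by compact manifolds. No general approximation principle is available for this, since Gelander \cite{Gelander} has shown that not every invariant random subgroup of $L$ is a limit of lattices. The Main Theorem does show that an obstruction to lattice extension, other than transcendence, could not be one that also applies to quasicrystals. We close with the problem that remains.

\begin{question}\label{q:lattice}
For $d\geq4$, is every torsion-free convex cocompact subgroup of $\Isom^+(\HH^d)$ with algebraic traces contained in a cocompact lattice?
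\end{question}

\end{document}
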